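\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assB}{Assumption B}
\def\E{\mathbb E}\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\cP{\mathcal P}\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cL{\mathcal L}
\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cT{\mathcal T}\def\cA{\mathcal A}\def\cR{\mathcal R}
\def\ep{\varepsilon}\def\bb{\mathbf b}\def\x{{\bm x}}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\Tr}{Tr}

\title[The $1/n$ expansion of Nash equilibria]{Beyond the mean field limit: the $1/n$ expansion of closed-loop Nash equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

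\begin{document}

\begin{abstract}
The value functions of a symmetric $n$-player stochastic differential game lie within $O(1/n)$ of the solution of the master equation, whenever that solution is smooth. We determine what lies beyond this bound, for games on the torus, with or without common noise, whose data are analytic in the measure and momentum variables. The closed-loop value functions and their gradients have an expansion in powers of $1/n$ to every order. The $k$th coefficient solves a linear equation on the space of measures and is bounded by $C^{k+1}k!$, and truncation after $cn$ terms leaves an exponentially small error. As a result, the equilibrium can be coupled with a McKean--Vlasov particle system so that all $n$ trajectories agree up to $O(e^{-cn})$. The proof uses the solution of the master equation, extended to a complex neighborhood of the probability measures, to build approximate solutions of the Nash system of very high accuracy. An example shows that the series can diverge and that the factorial growth is optimal.
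\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textit{Finite games and their mean field limit.}
Mean field games were proposed in \cite{LL,HMC} as limits of symmetric games with many players. For closed-loop equilibria, Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} justified the limit by means of the master equation. If this equation has a smooth solution $U$, then the value function $v^{n,i}$ of player $i$ satisfies
\begin{equation}\label{known}
|v^{n,i}(t,\x)-U(t,x_i,m^n_\x)|\le C/n,\qquad m^n_\x=\frac1n\sum_{j=1}^n\delta_{x_j}.
\end{equation}
Delarue, Lacker and Ramanan \cite{DLR,DLR2} turned the argument into a transfer principle. They built from $U$ a McKean--Vlasov particle system at distance $O(1/n)$ from the equilibrium, and deduced a central limit theorem and large deviation estimates for the game.

Later work has weakened the hypotheses or refined the way in which this first error is measured. Lacker \cite{La} proves convergence without the master equation and without a rate. Cirant and Redaelli \cite{CR} and Jackson and M\'esz\'aros \cite{JM} obtain derivative estimates for Nash systems that are uniform in $n$. Arnese and Lacker \cite{AL} obtain the sharp rate $(k/n)^2$ in the propagation of chaos for $k$ players. None of these results identifies a correction to the limit.

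The idea of expanding an $n$-player game in powers of $1/n$ is nevertheless an early one. A first correction was computed for a toy model by Gu\'eant, Lasry and Lions \cite{GLL}, and corrections can be read from Riccati equations in linear-quadratic games \cite{CFS}; see also \cite{CJ}. Expansions to all orders are available for \emph{uncontrolled} particle systems \cite{CST,HR}, and for finite-dimensional Hamilton--Jacobi equations with small viscosity \cite{FS}. For games that are not explicitly solvable, to our knowledge it has not even been known whether $n(v^{n,i}-U)$ converges.
\vspace{4pt}

\textit{Main results.}
We construct functions $U_0=U,U_1,U_2,\dots$, independent of $n$, such that
\begin{equation}\label{intro:exp}
\Bigl|v^{n,i}(t,\x)-\sum_{k<K}n^{-k}U_k(t,x_i,m^n_\x)\Bigr|\le \frac{C^KK!}{n^K},\qquad 1\le K\le cn.
\end{equation}
More precisely, we prove the following.
\begin{enumerate}
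\item The bound \eqref{intro:exp} holds uniformly in $(t,\x)$, and it also holds for the gradients that determine the equilibrium feedbacks. For $K=\lfloor cn\rfloor$ the error is exponentially small.
\item The equilibrium trajectories are exponentially close to those of a McKean--Vlasov system with a regular drift, both almost surely and in relative entropy on the path space of all $n$ players. Expected values of functionals of the empirical measure have an expansion to every order.
\item The factor $K!$ is optimal, even for monotone games with quadratic Hamiltonian.
\end{enumerate}

\textit{Strategy of proof.}
We start from the key idea of \cite{DLR}, which goes back to \cite{CDLL}. A function of $(t,x,m)$, evaluated at empirical measures, nearly solves the Nash system, and an energy estimate along the true equilibrium converts the residual into an error bound. That estimate is linear in the residual. Its accuracy is therefore limited only by the quality of the approximate solution.

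The residual is exactly $\cE_{1/n}(Z)$, where $Z$ is the function being projected and $\cE_\ep$ is a deformation of the master operator. The deformation is singular: $\ep$ multiplies a second derivative in $m$, evaluated on the diagonal. Each correction thus consumes two derivatives in the measure and one in space, and we need about $n$ corrections.

We control these losses in a complex neighborhood of the probability measures inside a negative Sobolev space. At the $k$th step and at distance $\delta$ from the boundary of the neighborhood, two derivatives in $m$ cost $k^2/\delta^2$. Integration along the characteristics gives back $\delta/k$. The space derivative turns out to cost nothing more, because diffusion makes a rough characteristic move away from the boundary faster; see \eqref{inward}. This is what produces the optimal growth $k!$. Norms weighted by the distance to the boundary are due to Nagumo \cite{Na}. Letting the number of steps grow as the inverse of the small parameter is a classical device in averaging theory \cite{Ne}.
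\vspace{4pt}

\textit{Assumptions and examples.}
As in \cite{DLR}, we take a classical solution of the master equation as given, and we impose no monotonicity ourselves. Analyticity of that solution is not assumed; it is proved in Proposition \ref{pr:ext}. The data must be analytic in the measure and the momentum, but need only finitely many derivatives in space. The results apply for small $T$, and for every $T$ in the monotone setting of \cite{CDLL}. We do not treat data that are merely smooth in the measure, and our constants depend on $T$.
\vspace{4pt}

\textit{Organization of the paper.}
Section \ref{se:setup} describes the game and the assumptions, and Section \ref{se:results} states the results. Section \ref{se:estimates} contains the estimates for the Nash system and for the linearized master equation. The expansions are proved in Section \ref{se:proofs}, and the divergent example is given in Section \ref{se:example}. Two technical lemmas are proved in Appendix \ref{ap}.

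\section{The Nash system and the master equation}\label{se:setup}

\subsection{Notation}
Let $\T=\R^d/(2\pi\Z)^d$, let $\cP$ be the set of probability measures on $\T$, and fix $T>0$ and an integer $s\ge d+2$. We write $H^r$ for the complex Sobolev space with norm $\|\varphi\|_r^2=\sum_k\langle k\rangle^{2r}|\hat\varphi(k)|^2$, where $\langle k\rangle^2=1+|k|^2$. The bilinear duality between $H^{-r}$ and $H^r$ is $\langle\cdot,\cdot\rangle$, and $\tau_w\varphi=\varphi(\cdot-w)$.

For some $\gamma>0$ we have $H^s\subset C^{2,\gamma}$, and $x\mapsto\delta_x$ is of class $C^{2,\gamma}$ with values in $H^{-s}$. The set $\cP$ is convex and compact in $H^{2-s}$. The space $H^{s-1}\subset C^1$ is an algebra, so by duality
\begin{equation}\label{prod}
\|\dv(\mu\varphi)\|_{-s}\le\|\mu\varphi\|_{1-s}\le C\|\mu\|_{1-s}\|\varphi\|_{s-1}
\end{equation}
for vector fields $\varphi$. If $\varphi_j\to\varphi$ uniformly and $(\varphi_j)$ is bounded in $H^{s-1}$, then
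\begin{equation}\label{strong}
\mu\varphi_j\to\mu\varphi\quad\text{in }H^{1-s},\quad\text{for each }\mu\in H^{1-s}.
\end{equation}
This is clear for smooth $\mu$ and follows in general from \eqref{prod}. Finally, set
\[
E=\{m\in H^{-s}:\langle m,1\rangle=1\},\qquad \varrho(m)=\min_{m'\in\cP}\|m-m'\|_{-s},\qquad Q_\rho=\{m\in E:\varrho(m)<\rho\}.
\]
The sets $Q_\rho$ are convex, open in $E$, and invariant under translations.

\subsection{Holomorphic functions of measures}
Let $V=V(t,m)$ be defined on a relatively open subset of $[t_0,t_1]\times E$, with values in $H^s$ or $H^{s-1}$. We write $V(t,x,m)=V(t,m)(x)$ and denote by $D$ the gradient in $x$. We call $V$ \emph{regular} if it is locally bounded in the Sobolev norm, and $V(t,x,m)$ is jointly continuous and holomorphic in $m$. Then $V(t,\cdot)$ is holomorphic as a map into the Sobolev space. We call $V$ \emph{real} if it is real valued for real $m$.

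The derivatives $dV[\eta]$ and $d^2V[\eta,\eta']$ in directions of mass zero are regular, by Cauchy's formula. If $V(t,\cdot)$ is bounded by $w$ on a ball of radius $r$, their operator norms at the center satisfy
\begin{equation}\label{cauchy}
\|dV\|\le w/r,\qquad\|d^2V\|\le4w/r^2.
\end{equation}
A \emph{regular family} is a locally bounded map $(t,m)\mapsto S(t,m)$ into the bounded operators from $H^{1-s}$ to $H^s$, such that $S[\mu]$ is regular for each $\mu$. Its operator norm is $\|S\|$. By \eqref{prod} and \eqref{strong}, $\mu\mapsto dV[\dv(\mu\varphi)]$ is a regular family when $V$ and $\varphi$ are regular with values in $H^s$ and $(H^{s-1})^d$.

The usual intrinsic derivatives are
\[
D_mV(x,m,y)=\bigl(dV[-\partial_l\delta_y](x)\bigr)_l,\qquad D^2_mV(x,m,y,y')=\bigl(d^2V[\partial_l\delta_y,\partial_{l'}\delta_{y'}](x)\bigr)_{l,l'}.
\]
We need three of their diagonal values:
\begin{gather*}
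\Theta V(x)=D_mV(x,m,x),\qquad \Xi V(x)=(\dv_xD_mV)(x,m,x),\\
\Gamma V[\mu](x)=\bigl\langle\mu,\;y\mapsto\Tr D^2_mV(x,m,y,y)\bigr\rangle .
\end{gather*}
The following lemma is proved in Appendix \ref{ap}.

\begin{lemma}\label{le:diag}
If $V$ is regular with values in $H^s$, then $\Theta V$ and $\Xi V$ are regular with values in $H^{s-1}$, and $\Gamma V$ is a regular family. At each point,
\[
\|\Theta V\|_{s-1}+\|\Xi V\|_{s-1}\le C\|dV\|,\qquad\|\Gamma V\|\le C\|d^2V\|.
\]
\end{lemma}

\subsection{The $n$-player game}
Put $\ep=1/n$. Let $W,B^1,\dots,B^n$ be independent $d$-dimensional Brownian motions and let $\sigma_0\ge0$. Player $i$ chooses a feedback $\alpha^i(t,\bm X_t)$, which drives the state
\[
dX^i_t=b_0(\ep,X^i_t,m^n_{\bm X_t},\alpha^i)\,dt+\sqrt2\,dB^i_t+\sqrt2\,\sigma_0\,dW_t,
\]
and minimizes $\E[\int_0^Tf_0(\ep,X^i_t,m^n_{\bm X_t},\alpha^i)dt+G(\ep,X^i_T,m^n_{\bm X_T})]$. The dependence on $\ep$ lets us include costs that involve only the other players, through the measure $(m-\ep\delta_x)/(1-\ep)$.

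Assume that $a\mapsto b_0(\ep,x,m,a)\cdot p+f_0(\ep,x,m,a)$ has a measurable minimizer. Let $b(\ep,x,m,p)$ and $f(\ep,x,m,p)$ be the values of $b_0$ and $f_0$ at this minimizer. Only $b$, $f$ and $G$ enter the analysis. With $D_j=D_{x_j}$ and $\cA=\sum_j\Delta_{x_j}+\sigma_0^2\sum_{j,k}\Tr D^2_{x_jx_k}$, the \emph{Nash system} is
\begin{equation}\label{nash}
\cR^i(v):=\partial_tv^i+\cA v^i+\sum_{j=1}^nb(\ep,x_j,m^n_\x,D_jv^j)\cdot D_jv^i+f(\ep,x_i,m^n_\x,D_iv^i)=0,
\end{equation}
with $v^i(T,\x)=G(\ep,x_i,m^n_\x)$. A classical solution is one of class $C^{1,2}([0,T]\times\T^n)$. By the usual verification argument it yields a closed-loop Nash equilibrium, whose states solve
\begin{equation}\label{eq:X}
dX^i_t=b\bigl(\ep,X^i_t,m^n_{\bm X_t},D_iv^i(t,\bm X_t)\bigr)dt+\sqrt2\,dB^i_t+\sqrt2\,\sigma_0\,dW_t.
\end{equation}

\subsection{The master equation and its deformation}
For a function $Z(t,x,m)$ set
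\[
b_\ep[Z]=b(\ep,\cdot,m,DZ+\ep\Theta Z),\qquad f_\ep[Z]=f(\ep,\cdot,m,DZ+\ep\Theta Z).
\]
For $m\in\cP$ define
\begin{align}
\cG Z&=\partial_tZ+\Delta Z+dZ[\Delta m]+\sigma_0^2\,\Delta_w\bigl[Z(t,x+w,\tau_wm)\bigr]_{w=0},\notag\\
\cE_\ep(Z)&=\cG Z+b_\ep[Z]\cdot DZ+f_\ep[Z]-dZ\bigl[\dv(m\,b_\ep[Z])\bigr]+\ep\bigl(2\Xi Z+\Gamma Z[m]\bigr).\label{Eep}
\end{align}
The \emph{master equation} is $\cE_0(U)=0$, with $U(T)=G(0,\cdot,\cdot)$. One recovers its familiar form from the identities $dU[\Delta m]=\int\dv_yD_mU\,dm$ and $-dU[\dv(m\varphi)]=\int D_mU\cdot\varphi\,dm$. The next statement is an exact form of \cite[Proposition 4.1]{DLR}.

\begin{proposition}\label{pr:proj}
Let $Z$ be real and regular, with values in $H^s$, on a neighborhood of $[t_0,t_1]\times\cP$. Suppose that $\partial_tZ$ exists and is continuous on $[t_0,t_1]\times\T\times\cP$. Then the \emph{projection} $u^i(t,\x)=Z(t,x_i,m^n_\x)$ is of class $C^{1,2}$, and
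\begin{align}
D_ju^i&=\mathbf 1_{i=j}DZ(t,x_i,m^n_\x)+\ep D_mZ(t,x_i,m^n_\x,x_j),\label{grad}\\
\cR^i(u)&=\cE_\ep(Z)(t,x_i,m^n_\x).\notag
\end{align}
\end{proposition}

\begin{proof}
The derivative of $m=m^n_\x$ in the $l$th coordinate of $x_j$ is $-\ep\partial_l\delta_{x_j}$. This gives \eqref{grad}, and in particular $D_ju^j=(DZ+\ep\Theta Z)(x_j)$. For any vector field $\varphi$ it also gives
\[
\sum_j\varphi(x_j)\cdot D_ju^i=\bigl(\varphi\cdot DZ-dZ[\dv(m\varphi)]\bigr)(x_i).
\]
Differentiating again, $\sum_j\Delta_{x_j}u^i=(\Delta Z+2\ep\Xi Z+dZ[\Delta m]+\ep\Gamma Z[m])(x_i)$. The remaining part of $\cA$ is $\sigma_0^2$ times the Laplacian along simultaneous translations of all the $x_j$, which is the last term of $\cG$.
\end{proof}

\subsection{Assumptions}

\begin{assA}
There is $\ep_0>0$ and, for each $R$, a number $\rho_R>0$ with the following property. The functions $b$ and $f$ extend continuously to complex arguments with
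\[
|\ep|<\ep_0,\qquad m\in Q_{\rho_R},\qquad|\mathrm{Re}\,p|<R,\qquad|\mathrm{Im}\,p|<\rho_R.
\]
There they are holomorphic in $(\ep,m,p)$ and have bounded continuous $x$-derivatives of orders $0,\dots,s-1$. The map $(\ep,m)\mapsto G_\ep(m):=G(\ep,\cdot,m)\in H^s$ is bounded and holomorphic on $\{|\ep|<\ep_0\}\times Q_{\rho_1}$. All three functions are real for real arguments.
\end{assA}

By Cauchy's formula in $p$ and the chain rule in $H^{s-1}$, the map $(\ep,m,p)\mapsto b(\ep,\cdot,m,p(\cdot))\in(H^{s-1})^d$ is then holomorphic, and bounded together with its first two derivatives, when $|\ep|$ and $\varrho(m)$ are small and $p$ is close in $H^{s-1}$ to a given ball of real vector fields. The same holds for $f$.

\begin{assB}
The master equation has a solution $U$ on $[0,T]\times\T\times\cP$ with continuous derivatives $\partial_tU$, $DU$, $D^2U$, $D_mU$, $D_xD_mU$, $D_yD_mU$ and $D^2_mU$, in the sense of \cite[Section 2.2]{DLR}. Moreover, for some $\Lambda_0$ and all $t\in[0,T]$ and $m,m'\in\cP$,
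\[
\|U(t,m)\|_s\le\Lambda_0,\qquad\|U(t,m)-U(t,m')\|_s\le\Lambda_0\|m-m'\|_{-s}.
\]
\end{assB}

The identities of Proposition \ref{pr:proj} also hold for this $U$, by the chain rule \cite[Proposition 2.1]{DLR}.

Under Assumption A, Lemma \ref{le:local} below shows that Assumption B holds for small $T$. For arbitrary $T$, consider the separated case
\[
b=-D_pH,\qquad f=F-H+p\cdot D_pH.
\]
Suppose that $H(x,p)$ is smooth and globally Lipschitz, with $0<D^2_{pp}H\le CI$. Suppose that, at $\ep=0$, the couplings $F(x,m)$ and $G(x,m)$ are monotone in the sense of Lasry and Lions. Suppose finally that they and their first two measure derivatives are smooth in the space variables, and Lipschitz in $m$ in every H\"older norm. By \cite[Section 2.4]{CDLL}, the master equation then has a classical solution, and $U$ and $\delta U/\delta m$ have bounded space derivatives of every order. This implies Assumption B. The case $H=|p|^2/2$ follows by modifying $H$ for large $|p|$, since $|DU|$ is bounded by the Lipschitz constants of the costs. Assumption A holds, for instance, for $H=|p|^2/2$ or $H=(1+|p|^2)^{1/2}$, with couplings $\phi*m$ or $\phi*\psi(\phi*m)$, where $\phi$ is smooth and $\psi$ is real analytic.

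\section{Statements of the results}\label{se:results}

Assumptions A and B are in force from now on. Unless stated otherwise, $c>0$ and $C$ denote constants that depend only on the data, on $T$ and on $U$.

\subsection{Expansion of the value functions}

\begin{theorem}\label{th:main}
There are constants $\rho_*,c,C_*>0$ and $n_0$, and real regular functions $U_k:[0,T]\times Q_{\rho_*}\to H^s$, with $U_0=U$ on $\cP$ and
\[
\|U_k(t,m)\|_s\le C_*^{k+1}k!,\qquad k\ge0,
\]
such that the following holds for $n\ge n_0$. The Nash system has a unique classical solution $(v^{n,i})_i$. For $1\le K\le cn$, set
\[
U^K=\sum_{k<K}n^{-k}U_k,\qquad e^i(t,\x)=v^{n,i}(t,\x)-U^K(t,x_i,m^n_\x).
\]
Then, for every $i$,
\begin{equation}\label{mainbound}
\|e^i\|_\infty+\|D_ie^i\|_\infty+n\max_{j\ne i}\|D_je^i\|_\infty\le\mathfrak e_{n,K}:=\frac{C_*^KK!}{n^K}.
\end{equation}
For $K=\lfloor cn\rfloor$ we have $\mathfrak e_{n,K}\le e^{1-cn}$.
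\end{theorem}

Since empirical measures are dense, \eqref{mainbound} determines the $U_k$ on $\cP$. The proof shows that the formal series $\sum_k\ep^kU_k$ solves $\cE_\ep=0$ with terminal value $G_\ep$. Hence each $U_k$ with $k\ge1$ solves a linear equation whose source depends only on $U_0,\dots,U_{k-1}$. For example, let $\cL$ be the linearization of $\cE_0$ at $U$, given in \eqref{defL} below. Then $U_1(T)=\partial_\ep G_\ep|_{\ep=0}$ and
\[
\cL U_1+b_1\cdot DU+f_1-dU[\dv(mb_1)]+2\Xi U+\Gamma U[m]=0.
\]
Here $b_1=\partial_\ep b+D_pb\,\Theta U$ and $f_1=\partial_\ep f+D_pf\cdot\Theta U$, evaluated at $(0,x,m,DU)$.

\subsection{Expansion of the equilibrium}
Let $\bm X$ solve \eqref{eq:X}. Let $\overline{\bm X}$ solve the McKean--Vlasov system
\[
d\overline X^i_t=b_{1/n}[U^K]\bigl(t,\overline X^i_t,m^n_{\overline{\bm X}_t}\bigr)dt+\sqrt2\,dB^i_t+\sqrt2\,\sigma_0\,dW_t,
\]
with the same noises and the same initial point $\x\in\T^n$.

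\begin{theorem}\label{th:traj}
For $n\ge n_0$ and $1\le K\le cn$, the drift $b_{1/n}[U^K]$ is Lipschitz on $\T\times\cP$ for the $1$-Wasserstein distance, uniformly in $t$, $n$ and $K$. Almost surely,
\[
\max_{i}\sup_{t\le T}|X^i_t-\overline X^i_t|\le C\mathfrak e_{n,K}.
\]
The relative entropy of the law of $\bm X$ with respect to that of $\overline{\bm X}$, on $C([0,T];\T^n)$, is at most $Cn\,\mathfrak e_{n,K}^2$.
\end{theorem}

For $K=1$ the distance has the order $1/n$ obtained in \cite{CDLL,DLR}. For $K=\lfloor cn\rfloor$ both bounds are exponentially small.

\begin{theorem}\label{th:weak}
Let $t_1\in(0,T]$, and let $\Phi$ be a bounded holomorphic scalar function on some $Q_\rho$. There are continuous functions $\Phi_k$ on $\cP$ such that, for every $K\ge1$, $n\ge n_0$ and initial point $\x$,
\[
\Bigl|\E\,\Phi(m^n_{\bm X_{t_1}})-\sum_{k<K}n^{-k}\Phi_k(m^n_\x)\Bigr|\le C_{K,\Phi}\,n^{-K}.
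\]
\end{theorem}

\section{Main estimates}\label{se:estimates}

\subsection{Stability of the Nash system}
Let $\chi:\R^d\to\R^d$ be smooth, compactly supported, and equal to the identity on a large ball. Let $\widetilde\cR^i$ be defined as in \eqref{nash}, with $p$ replaced by $\chi(p)$ in $b$ and $f$. The first bound below is the estimate of \cite[Section 4.2]{DLR} and \cite{CDLL}, for a general residual.

\begin{proposition}\label{pr:stab}
Let $1/n<\ep_0/2$. Let $u,v$ be $\R^n$-valued functions of class $C^{1,2}([t_0,t_1]\times\T^n)$ with $u(t_1)=v(t_1)$. Suppose that, for all $i,j$,
\[
|\widetilde\cR^i(u)|+|\widetilde\cR^i(v)|\le\eta,\qquad|D_ju^i|\le R(\mathbf 1_{i=j}+1/n).
\]
Then $\|u^i-v^i\|_\infty\le C\eta$ and $\|D_j(u^i-v^i)\|_\infty\le Cn\eta$. The constant depends on $R$ and $\chi$, but not on $n$.
\end{proposition}

\begin{proof}
Set $w=u-v$, and let $\beta^j$ be the truncated drift of player $j$ computed from $v$. Subtracting the equations gives
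\begin{equation}\label{weq}
\partial_tw^i+\cA w^i+\sum_j\beta^j\cdot D_jw^i=F^i,\qquad|F^i|\le C\Bigl(|D_iw^i|+\frac1n\sum_j|D_jw^j|+\eta\Bigr).
\end{equation}
Start the diffusion with drift $(\beta^j)_j$ from $(t,\x)$. Put $y(r)=\max_i\|w^i(r)\|_\infty^2$ and $z=\max_j\E\int_t^{t_1}|D_jw^j|^2dr$, the integrand being evaluated along the diffusion. It\^o's formula for $(w^i)^2$ and Young's inequality give
\[
|w^i(t,\x)|^2+2\E\int_t^{t_1}|D_iw^i|^2dr\le2\E\int_t^{t_1}|w^i||F^i|\,dr\le z+C\eta^2+C\int_t^{t_1}y(r)\,dr.
\]
Maximizing the second term over $i$ yields $z\le C\eta^2+C\int_t^{t_1}y$. Hence $y(t)\le C\eta^2+C\int_t^{t_1}y$, and Gronwall's lemma proves the first bound.

Next let $\gamma=\max_{i,j}\|D_jw^i\|_\infty$. By \eqref{weq}, $|\partial_tw^i+\cA w^i|\le C(n\gamma+\eta)$. The semigroup of $\cA$ is a convolution that contains a heat kernel in each variable $x_j$. Thus $\|D_je^{r\cA}\varphi\|_\infty\le Cr^{-1/2}\|\varphi\|_\infty$, with $C$ independent of $n$. Duhamel's formula on $[t,(t+h)\wedge t_1]$ and $w(t_1)=0$ give
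\[
\gamma\le Ch^{-1/2}\eta+Ch^{1/2}(n\gamma+\eta).
\]
It remains to choose $h=(2Cn)^{-2}$.
\end{proof}

\subsection{Complex characteristics}
Let $\bb(t,m)$ be a vector field. Given an initial point $(t,m)$, write $\tau_r$ for the translation by $\sqrt2\sigma_0W_{r-t}$. The \emph{characteristic} from $(t,m)$ is the path $m_r=\tau_r\tilde m_r$, where
\begin{equation}\label{char}
\partial_r\tilde m_r=\Delta\tilde m_r-\tau_r^{-1}\dv\bigl(m_r\,\bb(r,m_r)\bigr),\qquad\tilde m_t=m.
\end{equation}
We solve this equation for each path of $W$, in the space $\mathcal X=C([t,t_1];H^{-s})\cap L^2([t,t_1];H^{1-s})$.

\begin{lemma}\label{le:char}
For each $\Lambda$ there is $\kappa>0$ with the following property. Let $\rho\le1$, let $[t_0,t_1]\subset[0,T]$, and set
\[
\cO=\{(t,m)\in[t_0,t_1]\times E:\varrho(m)<\rho e^{\kappa(t-t_1)}\}.
\]
Let $\bb:\cO\to(H^{s-1})^d$ be real, regular, bounded by $\Lambda$ and $\Lambda$-Lipschitz in $m$. Then each point of $\cO$ starts a unique characteristic, which stays in $\cO$ until time $t_1$, and stays in $\cP$ if $m\in\cP$. It is holomorphic in $m$ and, as a function of the elapsed time, continuous in $(t,m,W)$. Moreover, with $C$ depending on $\Lambda$ but not on $\rho$:
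\begin{enumerate}[(i)]
\item There is a $\cP$-valued path $m'$ such that, for $r\in[t,t_1]$,
\[
e^{-2\kappa r}\varrho(m_r)^2+e^{-2\kappa T}\int_t^r\|m_{r'}-m'_{r'}\|^2_{1-s}dr'\le e^{-2\kappa t}\varrho(m)^2.
\]
In particular, $\int_t^{t_1}\|m_r\|^2_{1-s}dr\le C$.
\item If $t_1-t_0\le h\le1$ and $m'_r$ is a characteristic of another such field $\bb'$, then
\[
\sup_r\|m_r-m'_r\|_{-s}\le e^{C\sqrt h}\bigl(\|m_t-m'_t\|_{-s}+C\sqrt h\,\sup_\cO\|\bb-\bb'\|_{s-1}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The heat equation maps initial data in $H^{-s}$ and sources in $L^1(H^{-s})$ boundedly into $\mathcal X$. By \eqref{prod}, on an interval of length $h$, the nonlinearity in \eqref{char} is Lipschitz from bounded subsets of $\mathcal X$ to $L^1(H^{-s})$, with constant $O(\sqrt h)$. Picard iteration thus gives a unique local solution, holomorphic in $m$. It can be continued as long as it stays away from the boundary of $\cO$. For $m\in\cP$ the solution is real and solves a linear Fokker--Planck equation with Lipschitz drift, so it stays in $\cP$.

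For two solutions, set $\nu=\tilde m-\tilde m'$. Taking the $H^{-s}$ inner product of its equation with $\nu$ and using \eqref{prod}, we find
\begin{equation}\label{energy}
\frac d{dr}\|\nu\|_{-s}^2+\|\nu\|^2_{1-s}\le C(1+\Lambda^2)\|\nu\|^2_{-s}+C\|\nu\|_{-s}\bigl\|m'_r\bigl(\bb(r,m_r)-\bb'(r,m'_r)\bigr)\bigr\|_{1-s}.
\end{equation}
Take $\bb'=\bb$, and start $m'$ from the point of $\cP$ nearest to $m$. Since $\cP$ is bounded in $H^{1-s}$, the right side is at most $2\kappa\|\nu\|_{-s}^2$ for a suitable $\kappa=\kappa(\Lambda)$. This proves (i), and with it global existence in $\cO$. Statement (ii) follows from \eqref{energy} and Gronwall's lemma, because $\int(1+\|m'_r\|_{1-s})dr\le C\sqrt h$. Continuity in $(t,m,W)$ follows in the same way, using \eqref{strong} and dominated convergence in the last term.
\end{proof}

Let $\mathcal D\subset\cO$ be relatively open and invariant under the characteristics. For a terminal value $g$, a function $S_1$ with values in $H^{s-1}$, and a family $S_2$, define
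\begin{multline}\label{defT}
\cT(g,S_1,S_2)(t,m)=\E\Bigl[e^{(t_1-t)\Delta}\tau_{t_1}^{-1}g(m_{t_1})\\
+\int_t^{t_1}e^{(r-t)\Delta}\tau_r^{-1}\bigl(S_1(r,m_r)+S_2(r,m_r)[m_r]\bigr)dr\Bigr].
\end{multline}
We will repeatedly use the bound $\|e^{r\Delta}\varphi\|_s\le Cr^{-1/2}\|\varphi\|_{s-1}$ for $r\le T$. The following Feynman--Kac formula is proved in Appendix \ref{ap}.

\begin{lemma}\label{le:FK}
Let $g$, $S_1$ and $S_2$ be bounded and regular on $\mathcal D$, with $g$ taking values in $H^s$. Then $V=\cT(g,S_1,S_2)$ is bounded and regular with values in $H^s$, and it is real if the data are real. If $\mathcal D\supset[t_0,t_1]\times\cP$, then on this set $\partial_tV$ exists and is continuous, and
\[
\cG V-dV[\dv(m\bb)]+S_1+S_2[m]=0,\qquad V(t_1)=g.
\]
\end{lemma}

\subsection{Holomorphic extension of $U$}
The iteration in the next proof is the one used for Lipschitz solutions of master equations in \cite{BLL}. What matters here is that the time step does not depend on the radius of analyticity.

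\begin{lemma}\label{le:local}
Only Assumption A is needed here. For each $\Lambda\ge1$ there is $h>0$ with the following property. Let $g:Q_\rho\to H^s$ be real, holomorphic, bounded by $\Lambda$ and $\Lambda$-Lipschitz, for some $\rho>0$. If $t_1-t_0\le h$, there are $\rho'>0$ and a bounded real regular function $V:[t_0,t_1]\times Q_{\rho'}\to H^s$ with $V(t_1)=g$ and $\cE_0(V)=0$ on $\cP$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the set of real regular functions $V:\cO\to H^s$ that are bounded by $3\Lambda$ and $3\Lambda$-Lipschitz in $m$. It is complete for the supremum norm. For $V\in\mathcal V$, the field $DV$ is within $3\Lambda\rho$ of a real field of norm at most $3\Lambda$. After decreasing $\rho$, Assumption A therefore shows that
\[
\bb_V=b_0[V],\qquad S_V=b_0[V]\cdot DV+f_0[V]
\]
are regular, where the brackets denote $b_\ep[V]$ and $f_\ep[V]$ at $\ep=0$. They are bounded, Lipschitz in $m$ and Lipschitz in $V$, with a constant $\Lambda_1$ that depends only on $\Lambda$ and the data. We take $\kappa=\kappa(\Lambda_1)$ in the definition of $\cO$.

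Let $\widehat V=\cT(g,S_V,0)$, computed with the characteristics of $\bb_V$. By Lemma \ref{le:char}(ii),
\[
\sup\|\widehat V\|_s\le\Lambda+C\sqrt h,\qquad\mathrm{Lip}\,\widehat V\le(\Lambda+C\sqrt h)e^{C\sqrt h},\qquad\sup\|\widehat V-\widehat V'\|_s\le C\sqrt h\,\sup\|V-V'\|_s,
\]
with $C$ independent of $\rho$. For small $h$ the map $V\mapsto\widehat V$ is a contraction of $\mathcal V$. Its fixed point solves the equation by Lemma \ref{le:FK}.
\end{proof}

\begin{proposition}\label{pr:ext}
For some $\rho>0$, the function $U$ extends to a bounded real regular function on $[0,T]\times Q_\rho$ with values in $H^s$.
\end{proposition}

\begin{proof}
Suppose that the extension has been constructed on $[t_1,T]$. This is the case for $t_1=T$. Set $g=U(t_1,\cdot)$.

If $m\in\cP$ has a positive smooth density and $\eta$ is real, smooth and of mass zero, then $m+r\eta\in\cP$ for small $r$. Assumption B thus gives $\|dg(m)[\eta]\|_s\le\Lambda_0\|\eta\|_{-s}$. By density and complexification, $\|dg\|\le\Lambda_0$ on $\cP$. By \eqref{cauchy}, on a smaller neighborhood of $\cP$ the function $g$ is bounded by $\Lambda=\Lambda_0+1$ and is $\Lambda$-Lipschitz. Lemma \ref{le:local} provides a solution $V$ on $[t_0,t_1]$, where $t_0=(t_1-h)^+$ and $h$ does not depend on $t_1$.

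By Proposition \ref{pr:proj}, the projections of $U$ and of $V$ solve the Nash system on $[t_0,t_1]$ up to $O(1/n)$. They agree at $t_1$ and satisfy the gradient bound of Proposition \ref{pr:stab}. They therefore differ by $O(1/n)$. Letting $n\to\infty$ shows that $V=U$ on $\cP$. Finitely many such steps reach time $0$.
\end{proof}

\subsection{The linearized master equation}
For $\ep\in\mathbb C$ and $q,e\in(H^{s-1})^d$, put
\[
\varphi(\ep,q,e)=b(\ep,\cdot,m,DU+q+e),\qquad\psi(\ep,q,e)=\varphi(\ep,q,e)\cdot(DU+q)+f(\ep,\cdot,m,DU+q+e).
\]
We decrease $\rho\le1/2$ so that, uniformly on $[0,T]\times Q_\rho$, the following hold. The derivatives $dU$ and $d^2U$ are bounded, and so is $G_\ep$. The maps $\varphi$ and $\psi$ are holomorphic near the origin, and are bounded there together with their first two derivatives. The field $\bb:=\varphi(0)$ is Lipschitz in $m$. From now on, characteristics are those of this field, $\kappa$ is the corresponding constant, and $t_1=T$.

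Let $\varphi'$ and $\psi'$ be the derivatives in $q$ at the origin. The linearization of $\cE_0$ at $U$ is
\begin{equation}\label{defL}
\begin{gathered}
\cL V=\cG V-dV[\dv(m\bb)]+J_1V+(J_2V)[m],\\
J_1V=\psi'DV,\qquad(J_2V)[\mu]=-dU[\dv(\mu\,\varphi'DV)].
\end{gathered}
\end{equation}
The operators $J_1$ and $J_2$ do not differentiate $V$ in $m$. At each point, $\|J_1V\|_{s-1}+\|J_2V\|\le C\|V\|_s$.

Fix $\rho_0>0$ with $\rho_0(1+T)\le\rho^2e^{-2\kappa T}/4$, and define
\[
\delta(t,m)=\rho_0(1+t)-e^{-2\kappa t}\varrho(m)^2.
\]
Then $\rho_0\le\delta$ on $\cP$ and $\delta\le\rho/2$ everywhere. The set $\{\delta>0\}$ is contained in $\cO\cap([0,T]\times Q_{\rho/2})$, and $\delta$ is $1$-Lipschitz in $m$ on $Q_\rho$. Since $\cP$ is bounded in $H^{1-s}$, Lemma \ref{le:char}(i) shows that along every characteristic starting in $\{\delta>0\}$,
\begin{equation}\label{inward}
\delta(r,m_r)\ge\delta(t,m)+c\int_t^r\bigl(1+\|m_{r'}\|_{1-s}^2\bigr)dr'.
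\end{equation}
In particular, each set $\{\delta>\eta\}$ with $\eta>0$ is invariant.

\begin{proposition}\label{pr:lin}
Let $\eta>0$, $k\ge1$ and $A\ge0$. Let $g,S_1,S_2$ be regular on $\{\delta>\eta\}$, with
\[
\|g\|_s\le A\delta(T,\cdot)^{-k},\qquad\|S_1\|_{s-1}\le A\delta^{-k},\qquad\|S_2\|\le Ak\,\delta^{-k-1}.
\]
Then the equation $V=\cT(g,S_1+J_1V,S_2+J_2V)$ has a unique bounded regular solution on $\{\delta>\eta\}$, and
\[
\|V\|_s\le CA\,\delta^{-k},
\]
with $C$ independent of $k$, $\eta$ and $A$. If $\eta<\rho_0$, then $\cL V+S_1+S_2[m]=0$ on $\cP$, and $V(T)=g$.
\end{proposition}

\begin{proof}
Fix $(t,m)$ and write $\delta=\delta(t,m)$. As $\delta$ does not decrease along the characteristic, $g$ and $S_1$ contribute at most $CA\delta^{-k}$ to \eqref{defT}. For $S_2$, let $\vartheta(r)$ be the integral in \eqref{inward}. Then $\|m_r\|_{1-s}\le\vartheta'(r)$, so the contribution of $S_2$ is at most
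\[
A\,\E\int_t^T\frac{k\,\vartheta'(r)\,dr}{(\delta+c\vartheta(r))^{k+1}}\le\frac Ac\,\delta^{-k}.
\]
Now equip the bounded regular functions with the norm $N(V)=\sup e^{\lambda(t-T)}\delta^k\|V\|_s$. By Lemma \ref{le:char}(i) and the Cauchy--Schwarz inequality,
\[
N\bigl(\cT(0,J_1V,J_2V)\bigr)\le CN(V)\sup\E\int_t^Te^{-\lambda(r-t)}\bigl((r-t)^{-1/2}+\|m_r\|_{1-s}\bigr)dr\le\frac{C}{\sqrt\lambda}N(V).
\]
A large $\lambda$, independent of $k$ and $\eta$, makes the last factor at most $1/2$. The Neumann series gives the solution and the bound. The differential equation follows from Lemma \ref{le:FK}.
\end{proof}

We refer to $V$ as the \emph{solution with data} $(g,S_1,S_2)$. It depends linearly on the data, it is real when they are, and solutions on different sets $\{\delta>\eta\}$ agree where both are defined.

\section{Proofs of the expansions}\label{se:proofs}

\subsection{Construction of the correctors}
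Write $Z=U+V$, $q=DV$ and $e=\ep\Theta Z$, and evaluate $\varphi$ and $\psi$ at $(\ep,q,e)$. Define
\begin{align*}
\cN_1(V)&=\psi-\psi(0)-\psi'q+2\ep\,\Xi Z,\\
\cN_2(V)[\mu]&=\ep\,\Gamma Z[\mu]-dU\bigl[\dv\bigl(\mu(\varphi-\bb-\varphi'q)\bigr)\bigr]-dV\bigl[\dv\bigl(\mu(\varphi-\bb)\bigr)\bigr].
\end{align*}
Since $\cE_0(U)=0$, formulas \eqref{Eep} and \eqref{defL} give
\begin{equation}\label{split}
\cE_\ep(U+V)=\cL V+\cN_1(V)+\cN_2(V)[m]\quad\text{on }\cP.
\end{equation}
Throughout this subsection $\ep$ is complex and $\omega=|\ep|/\delta$. Note that $|\ep|\le\omega$.

\begin{lemma}\label{le:nonlin}
There are $\theta>0$ and $C$ with the following property. Let $a,k\ge1$, and consider a point of $\{\delta>0\}$ where $(a+k)\omega\le\theta$. Suppose that at this point $V$ and $V'$ both satisfy $\|V\|_s+\delta\|dV\|\le a\omega$, and that $Y=V-V'$ satisfies
\[
\|Y\|_s+(\delta/k)\|dY\|+(\delta/k)^2\|d^2Y\|\le w.
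\]
Then
\[
\|\cN_1(V)-\cN_1(V')\|_{s-1}+(\delta/k)\|\cN_2(V)-\cN_2(V')\|\le C(a+k)\,\omega w.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{le:diag},
\[
\|q\|_{s-1}\le a\omega,\qquad\|e\|_{s-1}\le C|\ep|(1+a\omega/\delta)\le C\omega,
\]
and likewise for $V'$. For small $\theta$ these arguments lie in the domain of $\varphi$ and $\psi$. When $V$ is replaced by $V'$, the field $q$ changes by at most $w$, and $e$ and $\ep\Xi Z$ change by at most $Ck\omega w$.

The functions $\psi-\psi'q$ and $\varphi-\varphi'q$ have bounded derivatives in $e$. Their derivatives in $q$ vanish at the origin, hence are $O(a\omega)$ on the segment joining the two arguments. Both functions therefore change by at most $C(a+k)\omega w$. This handles $\cN_1$ and, by \eqref{prod}, the second term of $\cN_2$.

The first term of $\cN_2$ changes by at most $C|\ep|(k/\delta)^2w=Ck\omega w\,(k/\delta)$. In the third term, $\varphi-\bb$ is $O(a\omega)$ and changes by $O(w)$. That term thus changes by at most $C(kw/\delta)a\omega+C(a\omega/\delta)w\le Ca\omega w\,(k/\delta)$.
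\end{proof}

We now define the iteration. Put $V_0=0$, and let $Y_1$ be the solution with data $(G_\ep-G_0,\cN_1(0),\cN_2(0))$. For $k\ge1$, put $V_k=Y_1+\dots+Y_k$, and let $Y_{k+1}$ be the solution with data
\[
\bigl(0,S_1^k,S_2^k\bigr),\qquad S^k_l=\cN_l(V_k)-\cN_l(V_{k-1}).
\]
For $\ep=0$ all these functions are zero.

\begin{proposition}\label{pr:iter}
There are constants $c_1,L\ge1$ and $M\ge2L$ such that, for every $\ep$ and $k\ge1$, the function $Y_k$ is well defined and regular on $\mathcal D_k=\{\delta>Mk|\ep|\}$, with
\begin{equation}\label{Yk}
\|Y_k\|_s\le w_k:=c_1L^{k-1}k!\,\omega^k.
\end{equation}
On $\mathcal D_{k+1}$ we have $w_{j+1}\le w_j/2$ for $j\le k$, and
\begin{equation}\label{Sk}
\|S_1^k\|_{s-1}+(\delta/k)\|S_2^k\|\le w_{k+1}.
\end{equation}
For each $r>0$, $Y_k$ is holomorphic in $\ep$ on $\{|\ep|<r\}\times\{\delta>Mkr\}$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} If $\mathcal D_1$ is not empty, then $|\ep|\le1/M$. For large $M$, the data of $Y_1$ are bounded by $C|\ep|$. Proposition \ref{pr:lin} with $k=1$ gives \eqref{Yk} for $Y_1$, with a constant $c_1\ge1$ independent of $M$. Set $a=26c_1$.

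\smallskip\noindent\textbf{Step 2:} Assume \eqref{Yk} up to rank $k$, and fix $(t,m)\in\mathcal D_{k+1}$. For $j\le k$, consider the ball of radius $\delta/(j+1)$ around $m$. On this ball the function $\delta(t,\cdot)$ is at least $\delta j/(j+1)>Mj|\ep|$. The ball is therefore contained in $\mathcal D_j$, and on it $\|Y_j\|_s\le(1+1/j)^jw_j$, where $w_j$ is evaluated at the center. By \eqref{cauchy},
\[
\|dY_j\|\le6(j/\delta)w_j,\qquad\|d^2Y_j\|\le44(j/\delta)^2w_j.
\]
Moreover $w_{j+1}/w_j=L(j+1)\omega\le L/M\le1/2$. Hence both $V_k$ and $V_{k-1}$ satisfy
\[
\|V\|_s+\delta\|dV\|\le c_1\omega\sum_{j\ge1}(1+6j)2^{1-j}=a\omega.
\]

\noindent\textbf{Step 3:} We have $(a+k)\omega\le a(k+1)\omega\le a/M$. If $M\ge a/\theta$, Lemma \ref{le:nonlin} applies with $w=51w_k$. It bounds the left side of \eqref{Sk} by $C_1a(k+1)\omega w_k$, which is a constant multiple of $\delta^{-k-1}$. Proposition \ref{pr:lin}, with exponent $k+1$, then gives
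\[
\|Y_{k+1}\|_s\le C_2a(k+1)\omega w_k.
\]
Neither $C_1$ nor $C_2$ depends on $k$, $L$ or $M$. We choose $L=a\max(1,C_1,C_2)$ and then $M$ large enough. This proves \eqref{Yk} at rank $k+1$, and also \eqref{Sk}.

Finally, the maps $\cN_l$ preserve holomorphic dependence on $\ep$. So does the solution operator of Proposition \ref{pr:lin}, which is linear, bounded and independent of $\ep$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\noindent\textbf{Step 1: the coefficients.}
Set $\rho_*=(\rho_0/2)^{1/2}$ and $r_k=\rho_0/(2M(k+1))$. On $[0,T]\times Q_{\rho_*}$ we have $\delta>\rho_0/2$, so this set lies in $\mathcal D_{k+1}$ when $|\ep|\le r_k$. There $V_k$ is holomorphic in $\ep$, vanishes at $\ep=0$, and is bounded by $2c_1$.

For $k\ge1$, let $U_k$ be the coefficient of $\ep^k$ in $V_k$. Since $Y_j=O(\ep^j)$, it is also the coefficient of $\ep^k$ in every $V_j$ with $j\ge k$. By Cauchy's formula, $U_k$ is real and regular, and
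\[
\|U_k\|_s\le2c_1r_k^{-k}\le C^{k}k!.
\]
Let $1\le K\le k$ and $|\ep|\le r_k/2$. We estimate the Taylor remainder of $V_K$ on the disc of radius $r_K$, and add the terms $Y_j$ with $K<j\le k$. On $[0,T]\times Q_{\rho_*}$ this gives
\begin{equation}\label{taylor}
\Bigl\|U+V_k-\sum_{j<K}\ep^jU_j\Bigr\|_s\le4c_1(|\ep|/r_K)^K+w_K\le C^KK!\,|\ep|^K.
\end{equation}

\noindent\textbf{Step 2: the residual.}
Let $|\ep|\le r_k$. Summing the equations for $Y_1,\dots,Y_k$ gives
\[
\cL V_k+\cN_1(V_{k-1})+\cN_2(V_{k-1})[m]=0\quad\text{on }\cP,\qquad(U+V_k)(T)=G_\ep.
\]
By \eqref{split} and \eqref{Sk}, on $[0,T]\times\T\times\cP$,
\begin{equation}\label{resid}
|\cE_\ep(U+V_k)|=|S_1^k+S_2^k[m]|\le Ck\,w_{k+1}\le Ck\,2^{-k}.
\end{equation}
For fixed $k$ we have $w_{k+1}=O(\ep^{k+1})$. This shows that $\sum_k\ep^kU_k$ is a formal solution, as asserted in Section \ref{se:results}.

\smallskip\noindent\textbf{Step 3: comparison with the Nash system.}
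Take $\ep=1/n$ and $k=k_n:=\lfloor\rho_0n/(4M)\rfloor-1$, so that $\ep\le r_k/2$. Let $u$ be the projection of $U+V_k$. This function is bounded on $[0,T]\times Q_{\rho_*}$, uniformly in $n$. By \eqref{cauchy} and \eqref{grad}, $|D_ju^i|\le R(\mathbf 1_{i=j}+1/n)$ with $R$ independent of $n$. Choose $\chi$ equal to the identity on the ball of radius $2R+1$. By Proposition \ref{pr:proj} and \eqref{resid},
\[
|\widetilde\cR^i(u)|\le Ck_n2^{-k_n},\qquad u^i(T,\x)=G(\ep,x_i,m^n_\x).
\]

The system $\widetilde\cR^i(v)=0$ is semilinear, with a common uniformly parabolic principal part with constant coefficients. Its nonlinearity is locally Lipschitz and grows linearly in the gradient, and the terminal data are in $C^{2,\gamma}$. It therefore has a classical solution $v$; see \cite[Chapter VII]{LSU}. Proposition \ref{pr:stab} gives $c_0>0$ such that
\begin{equation}\label{expclose}
\|u^i-v^i\|_\infty+n\max_j\|D_j(u^i-v^i)\|_\infty\le Ce^{-c_0n}.
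\end{equation}
For large $n$ it follows that $|D_iv^i|\le2R+1$, so $v$ solves the untruncated system \eqref{nash}. Uniqueness follows from Proposition \ref{pr:stab} with $\eta=0$, where $R$ and $\chi$ are now allowed to depend on the two solutions.

\smallskip\noindent\textbf{Step 4: conclusion.}
Let $K\le k_n$. By \eqref{taylor}, \eqref{cauchy} and \eqref{grad}, the difference between $u$ and the projection of $U^K$ satisfies a bound of the form \eqref{mainbound}. So does $u-v$, by \eqref{expclose} and the inequality $e^{-c_0n}\le K!/(c_0n)^K$. This proves \eqref{mainbound} for a suitable $C_*$. Finally, choose $c\le1/(3C_*)$ so small that $cn\le k_n$ for large $n$. For $K\le cn$ we then have $\mathfrak e_{n,K}\le(C_*K/n)^K\le e^{-K}$. \qed

\subsection{Proof of Theorem \ref{th:traj}}
For $k\le cn$ we have $n^{-k}\|U_k\|_s\le C_*e^{-k}$. Hence $U^K$ is bounded on $[0,T]\times Q_{\rho_*}$, uniformly in $n$ and $K$. By \eqref{cauchy} and Lemma \ref{le:diag}, the field $DU^K+\ep\Theta U^K$ is bounded in $H^{s-1}\subset C^1$ and Lipschitz in $m\in\cP$ for $\|\cdot\|_{-s}$. On $\cP$ this norm is dominated by a multiple of the $1$-Wasserstein distance. The Lipschitz property of the drift follows.

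By \eqref{grad} and \eqref{mainbound}, at every configuration the drift of each player in \eqref{eq:X} differs from the corresponding drift of $\overline{\bm X}$ by at most $C\mathfrak e_{n,K}$. Gronwall's lemma, applied to $\max_i|X^i_t-\overline X^i_t|$, gives the first bound. Girsanov's theorem, applied to $B^1,\dots,B^n$, gives the second. \qed

\subsection{Proof of Theorem \ref{th:weak}}
Let $\bb_j$ be the coefficient of $\ep^j$ in $b_\ep[\sum_{k\le j}\ep^kU_k]$. It is bounded and regular on $[0,T]\times Q_{\rho_*/2}$, and $\bb_0=\bb$. Fix $K$. By Theorem \ref{th:main}, the drift of player $i$ is
\begin{equation}\label{driftexp}
\sum_{j<K}n^{-j}\bb_j(t,x_i,m^n_\x)+O(n^{-K}),
\end{equation}
uniformly in $(t,\x)$. Decrease $\rho_0$ so that $\Phi$ and all the $\bb_j$ are bounded and regular on $\{\delta>0\}$. Using terminal time $t_1$ in \eqref{defT}, define
\[
\Psi_0=\cT(\Phi,0,0),\qquad\Psi_k=\cT(0,0,S_k),\qquad S_k[\mu]=\Gamma\Psi_{k-1}[\mu]-\sum_{j=1}^kd\Psi_{k-j}[\dv(\mu\bb_j)].
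\]
By \eqref{cauchy} and Lemmas \ref{le:diag} and \ref{le:FK}, $\Psi_k$ is bounded and regular on $\{\delta>\eta_k\}$, for any strictly increasing sequence $(\eta_k)$ in $(0,\rho_0)$. It does not depend on $x$. On $\cP$, with $\Psi_{-1}=0$,
\[
\cG\Psi_k+\Gamma\Psi_{k-1}[m]-\sum_{j=0}^kd\Psi_{k-j}[\dv(m\bb_j)]=0.
\]
Combine these equations with \eqref{driftexp} and the computation in Proposition \ref{pr:proj}. They show that the process $\sum_{k<K}n^{-k}\Psi_k(t,m^n_{\bm X_t})$ has drift $O(n^{-K})$. Its value at time $t_1$ is $\Phi(m^n_{\bm X_{t_1}})$. Taking expectations proves the theorem, with $\Phi_k=\Psi_k(0,\cdot)$. \qed

\section{An example with a divergent series}\label{se:example}

Let $d=1$ and $\sigma_0=0$. Each player controls the drift directly and pays the running cost $\alpha^2/2$, so that $b=-p$ and $f=p^2/2$. The terminal cost is
\[
G(\ep,x,m)=g\bigl(\langle m,\sin\rangle-\ep\sin x\bigr),\qquad g(z)=\sum_{j\ge0}(z/2)^{2\cdot3^j}.
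\]
Since $g$ is holomorphic for $|z|<2$, Assumption A holds. At $\ep=0$ the cost does not depend on $x$, so it is monotone. Assumption B holds with $U(t,x,m)=g(e^{t-T}\langle m,\sin\rangle)$.

\begin{proposition}
In this example there is $c>0$ such that $U_k(0,0,\delta_0)\ge c^kk!$ whenever $k$ is a power of $3$. Consequently the series $\sum_kn^{-k}U_k$ diverges at this point for every $n$, and the factorials in Theorem \ref{th:main} cannot be replaced by $(k!)^\gamma$ and $(K!)^\gamma$ for any $\gamma<1$.
\end{proposition}

\begin{proof}
The functions
\[
v^{n,i}(t,\x)=\E\,g\Bigl(\frac1n\sum_{j\ne i}\sin\bigl(x_j+\sqrt2B^j_{T-t}\bigr)\Bigr)
\]
solve the heat equation and satisfy $D_iv^{n,i}=0$. They therefore solve the Nash system. At $t=0$ and $\x=0$ we have $m^n_\x=\delta_0$ and $v^{n,1}=\E\,g(\zeta_n)$, where $\zeta_n=\ep\sum_{j=2}^n\xi_j$. The $\xi_j$ are independent, identically distributed, symmetric and bounded by $1$, with variance $\sigma^2>0$.

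Expand $\E\,\zeta_n^{2k}$ according to the partitions of $\{1,\dots,2k\}$. Only partitions into $l\le k$ blocks of even size contribute, each with a factor $\ep^{2k}(n-1)\cdots(n-l)$. Thus $\E\,\zeta_n^{2k}$ is a polynomial in $\ep$ whose monomials have degrees between $k$ and $2k$. The coefficient of $\ep^k$ is $(2k-1)!!\,\sigma^{2k}$.

Let $k$ be a power of $3$. The terms of $g$ of degree less than $2k$ contribute a polynomial in $\ep$ of degree at most $2k/3$. Since $|\zeta_n|\le1$, the terms of degree greater than $2k$ contribute at most $\E\,\zeta_n^{6k}=O(\ep^{3k})$. Comparing with Theorem \ref{th:main}, we find
\[
U_k(0,0,\delta_0)=(2k-1)!!\,(\sigma^2/4)^k\ge(\sigma^2/4)^kk!.
\]
Finally, $n^ke^1(0,0)\to U_k(0,0,\delta_0)$ for the error $e^1$ of the truncation at $K=k$, so the remainder bound cannot be improved either.
\end{proof}

\appendix
\section{On holomorphic functions of measures}\label{ap}

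\subsection*{Proof of Lemma \ref{le:diag}}
Let $r=s-1>d$, and let $\mathfrak B$ be a bounded bilinear form on $H^{-r}\times H^{-r}$. We claim that
\begin{equation}\label{trace}
\bigl\|y\mapsto\mathfrak B(\delta_y,\delta_y)\bigr\|_r\le C\|\mathfrak B\|.
\end{equation}
With $e_k(x)=e^{ik\cdot x}$ and normalized Lebesgue measure, this function is $\sum_{k,l}\mathfrak B(e_k,e_l)e^{-i(k+l)\cdot y}$. For fixed $l$, the functional $\mathfrak B(\cdot,e_l)$ has norm at most $\|\mathfrak B\|\langle l\rangle^{-r}$, that is,
\[
\sum_k\langle k\rangle^{2r}|\mathfrak B(e_k,e_l)|^2\le\|\mathfrak B\|^2\langle l\rangle^{-2r}.
\]
If $|k|\ge|l|$, then $\langle k+l\rangle\le2\langle k\rangle$. For fixed $l$, the sum over these $k$ thus has $H^r$ norm at most $2^r\|\mathfrak B\|\langle l\rangle^{-r}$. This is summable in $l$ because $r>d$. The terms with $|k|<|l|$ are treated symmetrically, and \eqref{trace} follows.

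For $\Theta V$ and $\Xi V$, apply \eqref{trace} to the forms $\langle\mu,dV[-\partial_l\mu']\rangle$ and $\sum_l\langle\mu,\partial_ldV[-\partial_l\mu']\rangle$. For $\Gamma V$, apply it to $\sum_l\langle\ell,d^2V[\partial_l\mu,\partial_l\mu']\rangle$ and take the supremum over $\|\ell\|_{-s}\le1$. Pointwise continuity and holomorphy follow from those of $dV$ and $d^2V$. For $\Gamma V[\mu]$ this is seen first for smooth $\mu$, and then by density. \qed

\subsection*{Proof of Lemma \ref{le:FK}}
The heat kernel bound and Lemma \ref{le:char}(i) show that $V$ is bounded in $H^s$. The characteristics are continuous in $(t,m)$ and holomorphic in $m$ with values in $\mathcal X$. Regularity of $V$ follows by dominated convergence and Morera's theorem. Real data give a real function.

Fix $m\in\cP$ and $t<t_1$, and let $h\downarrow0$. Uniqueness of the characteristics and independence of the increments of $W$ give
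\begin{equation}\label{dpp}
V(t,m)=\E\bigl[e^{h\Delta}\tau_{t+h}^{-1}V(t+h,m_{t+h})\bigr]+h\bigl(S_1+S_2[m]\bigr)(t,m)+o(h),
\end{equation}
pointwise in $x$. The path $\tilde m_r$ stays in $\cP$, so it is bounded and continuous in $H^{2-s}$. By \eqref{char},
\[
\tilde m_{t+h}=m+h\eta+o(h)\quad\text{in }H^{-s},\qquad\eta=\Delta m-\dv(m\bb(t,m)),
\]
where $o(h)/h$ is bounded uniformly in $W$. By \eqref{cauchy} and dominated convergence, replacing $m_{t+h}$ by $\tau_{t+h}m$ in \eqref{dpp} produces the additional term $h\,dV(t,m)[\eta]+o(h)$.

The function $(x,w)\mapsto V(t',x+w,\tau_wm)$ is of class $C^2$. Its derivatives are jointly continuous in $(t',x,w)$, because $V$ is regular and $H^s$ embeds compactly in $C^2$. Taylor's formula therefore gives
\[
\E\bigl[e^{h\Delta}\tau_{t+h}^{-1}V(t+h,\tau_{t+h}m)\bigr]=V(t+h,m)+h\bigl(\Delta V+\sigma_0^2\Delta_w[V(t,x+w,\tau_wm)]_{w=0}\bigr)+o(h).
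\]
It follows that $V$ has a right derivative in time, given by the stated equation. This right derivative extends continuously to $[t_0,t_1]\times\T\times\cP$. As $V$ is continuous, it is continuously differentiable in time. \qed

\end{document}
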